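# A short proof of the existence of three-dimensional Klein–Gordon–Maxwell vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Benci and Fortunato on finite-energy vortices of the Klein–Gordon–Maxwell equations in $\mathbb R^3$. We take as unknown the momentum $h=(\omega-\phi)u$ instead of the electric potential $\phi$. The strongly indefinite action is then replaced by an explicit quartic polynomial minus the nonlinear term. The mountain pass lemma applies to this functional directly, without the usual reduction method. For $2<p<4$ the proof also gives a larger range of frequencies.

## 1. The theorem

Let $(r,\theta,x_3)$ be cylindrical coordinates in $\mathbb R^3$. For $k\in\mathbb Z$ put
$$\Theta=k\nabla\theta=k\,r^{-2}(-x_2,x_1,0),\qquad |\Theta|=|k|/r .$$
For a matter field $u(x)e^{i(k\theta-\omega t)}$, static potentials $\phi,A$, and $W(s)=\frac12s^2-F(s)$, the Klein–Gordon–Maxwell equations are
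$$-\Delta u+\big[\,|A-\Theta|^2+1-(\omega-\phi)^2\big]u=f(u),\tag{1}$$
$$-\Delta\phi=(\omega-\phi)u^2,\tag{2}$$
$$\nabla\times(\nabla\times A)=(\Theta-A)u^2,\tag{3}$$
where $f=F'$. We assume that $F\in C^1(\mathbb R)$ vanishes on $(-\infty,0]$ and that, for some $p\in(2,6)$ and $c_0>0$,
$$0<pF(s)\le sf(s)\le c_0s^p\qquad(s>0).\tag{F}$$
These are the hypotheses of [4], except that [4] also requires $F\in C^2$.

Write $D=\mathcal D^{1,2}(\mathbb R^3)=\{w\in L^6:\nabla w\in L^2\}$, with norm $\|\nabla w\|_2$, and set
$$\alpha=\min\{1,(p-2)/2\}.$$

**Theorem.** *Assume* (F), *let $k\in\mathbb Z$, and let*
$$\omega^2<\frac{4\alpha}{(1+\alpha)^2}.\tag{4}$$
*Then* (1)–(3) *has a solution $(u,\phi,A)$, in the sense of distributions on all of $\mathbb R^3$, such that:*

- (a) $\int |\nabla u|^2+(1+k^2/r^2)u^2<\infty$;
- (b) $\phi\in D$ *and* $A\in D^3$;
- (c) $u\ge0$ *and* $u\ne0$;
- (d) $A=b\nabla\theta$ *for a real function* $b$;
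- (e) $u,\phi,b$, *and hence* $|A|$, *depend only on* $(r,x_3)$.

*Moreover, $\phi=0$ if and only if $\omega=0$, and $A=0$ if and only if $k=0$.*

### Previous results

Benci and Fortunato [4, Theorem 1] obtained this result for $\omega^2<\alpha$. Since $\alpha\le4\alpha/(1+\alpha)^2\le1$, condition (4) covers their whole range, and it implies $|\omega|<1$. They state (a) with $1/r^2$ in place of $k^2/r^2$. For $k\neq0$ the two statements are equivalent. For $k=0$ the weight has to be dropped, because Section 4 shows that no solution satisfies the printed condition.

D'Avenia, Mederski and Pomponio [9] constructed symmetric vortex ground states on a Nehari manifold, allowing also a Proca mass and $x$-dependent nonlinearities. They assume either that $s^2f'(s)\ge(\sigma-1)sf(s)$ for some $\sigma>2$, or that $f(s)/s^3$ is nondecreasing for $s>0$. Neither condition follows from (F). For $\sigma=p<4$ the frequency ranges are as follows, in strictly increasing order.

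| Source | Upper bound for $\omega^2$ | Value at $p=3$ |
|---|---|---|
| [4] | $(p-2)/2$ | $1/2$ |
| [9] | $4(p-2)/(p^2-4p+8)$ | $4/5$ |
| This paper | $8(p-2)/p^2$ | $8/9$ |

For $p\geq4$ all three bounds are replaced by $1$.

The electrostatic case $k=0$ goes back to [3, 8]. There a range larger than (4) is known for pure powers with $p<4$ [2], so we claim an improved range only for $k\ne0$.

### What is new

The proofs in [4, 9] use the reduction method of [3]. One solves (2) for $\phi=\phi_u$, shows that this implicitly defined map is $C^1$, bounds it by the maximum principle, and studies a reduced functional. In [9] the main argument also eliminates $A$ in this way.

We avoid the reduction. In terms of $h=(\omega-\phi)u$, equation (2) reads $-\Delta\phi=uh$, so $\phi$ is a **bilinear** function of $(u,h)$. Treating $h$ as an independent unknown has three consequences.

1. Smoothness and the mountain pass geometry follow from one Hölder–Sobolev inequality.
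2. Boundedness of Palais–Smale sequences follows from one identity, (10), in which the electric field cancels. No case distinction on $p$ and no pointwise bound on $\phi$ are needed.
3. Nonvanishing follows from a second identity, (11).

The functional we use is the energy minus $\omega$ times the charge. Such functionals are classical in stability theory [10], and phase-space variables for these equations are used in [5] to minimize a positive energy at fixed charge. We know of no earlier use of this formulation for the present theorem. From [4] we keep the mountain pass lemma, the translations along the axis, and the cutoff near the axis.

Apart from textbook facts on Sobolev spaces, we use only the following result.

**Mountain pass lemma** ([1]; in this form [6, Theorem 2.2]). *Let $S$ be a $C^1$ functional on a Hilbert space with $S(0)=0$. Suppose that $\inf_{\|U\|=\rho}S>0$ for some $\rho>0$, and that $S(U_0)<0$ for some $U_0$ with $\|U_0\|>\rho$. Then there are $c>0$ and a sequence $U_n$ with $S(U_n)\to c$ and $S'(U_n)\to0$.*

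## 2. The functional

Let $X=\{u\in H^1(\mathbb R^3):u\Theta\in L^2\}$. Let $\mathcal H=X\times L^2\times D^3$ be the Hilbert space of triples $U=(u,h,A)$ with
$$\|U\|^2=\|u\|_{H^1}^2+\|u\Theta\|_2^2+\|h\|_2^2+\|\nabla A\|_2^2 .$$
The Hölder and Sobolev inequalities give
$$\|uw\|_2\le C\|u\|_3\|\nabla w\|_2\qquad(u\in H^1,\ w\in D).\tag{5}$$
By (5) and the Riesz representation theorem, the equation
$$\int\nabla\phi\cdot\nabla w=\int uhw\qquad\text{for all }w\in D\tag{6}$$
defines a bounded bilinear map $(u,h)\mapsto\phi=\phi(u,h)\in D$. In particular $\int uh\phi=\|\nabla\phi\|_2^2$.

Put $P=u(A-\Theta)$ and define
$$S(U)=\frac12\int\Big(|\nabla u|^2+u^2+h^2+|P|^2+|\nabla A|^2+|\nabla\phi|^2\Big)-\omega\int uh-\int F(u).\tag{7}$$
By (5), both $P$ and $\nabla\phi$ are continuous polynomial maps of degree two from $\mathcal H$ to $L^2$. Hence $S+\int F(u)$ is a continuous polynomial on $\mathcal H$. By (F), $\int F(u)$ is $C^1$ on $L^p$. Thus $S\in C^1(\mathcal H)$, and using (6) we find
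$$\begin{aligned}
S'(U)[v,\eta,B]={}&\int\Big(\nabla u\cdot\nabla v+uv+P\cdot(A-\Theta)v-(\omega-\phi)hv-f(u)v\Big)\\
&+\int\big(h-(\omega-\phi)u\big)\eta+\int\big(\nabla A:\nabla B+uP\cdot B\big).
\end{aligned}\tag{8}$$

**Symmetry.** Each orthogonal map $g$ of $\mathbb R^3$ that fixes the $x_3$-axis pointwise acts on $\mathcal H$ by the linear isometry
$$(u,h,A)\mapsto\big(u\circ g,\ h\circ g,\ (\det g)\,g^{-1}A\circ g\big).$$
This action on vector fields fixes $\Theta$, and $\phi(u\circ g,h\circ g)=\phi(u,h)\circ g$. So $S$ is invariant.

Let $\mathcal H_s$ be the closed subspace fixed by all these maps. Invariance under rotations means that $u$, $h$ and the cylindrical components of $A$ are independent of $\theta$. A reflection then reverses the radial and vertical components of $A$ and preserves the angular one. Therefore
$$\mathcal H_s=\{U\in\mathcal H:\ u=u(r,x_3),\ h=h(r,x_3),\ A=b(r,x_3)\nabla\theta\}.$$
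Every $U\in\mathcal H_s$ has the following properties.

- The potential $\phi$ depends only on $(r,x_3)$.
- The $L^2$ function $\operatorname{div}A$ vanishes off the axis, hence almost everywhere. So $\nabla\times(\nabla\times A)=-\Delta A$ in distributions on $\mathbb R^3$.
- The gradient $\nabla S(U)$ lies in $\mathcal H_s$, because a linear isometry that preserves $S$ and fixes $U$ also fixes $\nabla S(U)$. This is the elementary case of Palais' symmetric criticality principle [12].

## 3. Proof of the theorem

### Step 1. A Palais–Smale sequence

As $U\to0$, formula (7) gives
$$S(U)=\tfrac12\|U\|^2-\omega\int uh+O\big(\|U\|^3+\|U\|^p\big)\ \ge\ \Big(\frac{1-|\omega|}{2}-o(1)\Big)\|U\|^2 .$$
By (F), $F\ge0$ and $F(s)\ge F(1)s^p$ for $s\ge1$. If $U_*=(u_*,0,0)\in\mathcal H_s$ with $u_*\ge0$ and $u_*\neq0$, it follows that
$$S(tU_*)=\tfrac12t^2\|U_*\|^2-\int F(tu_*)\to-\infty\qquad(t\to\infty).$$
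The mountain pass lemma in $\mathcal H_s$ gives $U_n=(u_n,h_n,A_n)\in\mathcal H_s$ with
$$S(U_n)\to c>0,\qquad S'(U_n)\to0\ \text{ in }\mathcal H^*.\tag{9}$$
The convergence holds in the dual of the whole space $\mathcal H$ because $\nabla S(U_n)\in\mathcal H_s$. We write $\phi_n$ and $P_n$ for the fields associated with $U_n$.

### Step 2. The sequence is bounded

By (8),
$$S'(U)[u,\alpha h,0]=\|u\|_{H^1}^2+\|P\|_2^2+\alpha\|h\|_2^2+(1+\alpha)\Big(\|\nabla\phi\|_2^2-\omega\int uh\Big)-\int uf(u).$$
Let $q=2+2\alpha$, so that $q\le p$. When we subtract this expression from $qS(U)$, the electric field cancels:
$$\begin{aligned}
qS(U)-S'(U)[u,\alpha h,0]={}&\alpha\|\nabla u\|_2^2+\alpha\|P\|_2^2+(1+\alpha)\|\nabla A\|_2^2\\
&+\int\big(\alpha u^2-(1+\alpha)\omega uh+h^2\big)+\int\big(uf(u)-qF(u)\big).
\end{aligned}\tag{10}$$
The last integral is nonnegative by (F). Condition (4) says exactly that the quadratic form $\alpha u^2-(1+\alpha)\omega uh+h^2$ is positive definite. Hence (9) and (10) give
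$$N_n:=\|u_n\|_{H^1}^2+\|h_n\|_2^2+\|P_n\|_2^2+\|\nabla A_n\|_2^2\le C+o(1)\|U_n\|.$$
By (5), $\|u_n\Theta\|_2\le\|P_n\|_2+\|u_nA_n\|_2\le C(1+N_n)$, and so $\|U_n\|\le C(1+N_n)$. Thus $N_n\le C+o(1)N_n$. Therefore $N_n$ and $\|U_n\|$ are bounded.

### Step 3. A nonzero weak limit

Formulas (7) and (8) also give
$$2S(U)-S'(U)[U]=-\|\nabla\phi\|_2^2-\int P\cdot uA+\int\big(uf(u)-2F(u)\big).\tag{11}$$
Using (5), (9), (F) and Step 2, we obtain
$$2c+o(1)\le C\|u_n\|_3+c_0\|u_n\|_p^p .$$
Since $u_n$ is bounded in $L^2\cap L^6$, convergence to $0$ in $L^3$ would imply convergence to $0$ in $L^p$, contradicting $c>0$. So along a subsequence $\|u_n\|_3$ is bounded away from $0$.

Following Lions [11], tile $\mathbb R^3$ by unit cubes $Q$. The Sobolev inequality on each cube gives
$$\|u_n\|_3^3\le\sup_Q\|u_n\|_{L^3(Q)}\sum_Q\|u_n\|_{L^3(Q)}^2\le C\sup_Q\|u_n\|_{L^3(Q)}\,\|u_n\|_{H^1}^2 .$$
Hence there are cubes $Q_n$ and $\delta>0$ with $\|u_n\|_{L^3(Q_n)}\ge\delta$.

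These cubes stay at bounded distance from the axis. Otherwise, rotating $Q_n$ about the axis would give arbitrarily many disjoint cubes on each of which $\int|u_n|^3\ge\delta^3$, whereas $\|u_n\|_3$ is bounded.

Translations in $x_3$ preserve $S$, $\mathcal H_s$ and the norm. We may therefore assume that all the $Q_n$ lie in one ball. Along a subsequence, $U_n\rightharpoonup U=(u,h,A)\in\mathcal H_s$, and $u\ne0$ by Rellich's theorem.

### Step 4. The limit is a critical point

By Rellich's theorem, $u_n\to u$ and $A_n\to A$ in $L^s_{\rm loc}$ for every $s<6$. The sequence $\phi_n$ is bounded in $D$, and (6) with $w\in C_c^\infty$ shows that $\phi_n\rightharpoonup\phi=\phi(u,h)$. Hence $\phi_n\to\phi$ in $L^s_{\rm loc}$ as well. Also $f(u_n)\to f(u)$ in $L^1_{\rm loc}$ by (F), and $P_n=u_nA_n-u_n\Theta\rightharpoonup P$ in $L^2$.

Let $Z=(v,\eta,B)\in\mathcal H$ have bounded, compactly supported components. Then
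$$(A_n-\Theta)v,\qquad(\omega-\phi_n)v,\qquad(\omega-\phi_n)\eta,\qquad u_nB$$
converge strongly in $L^2$. So every term of (8), other than the one containing $f$, pairs a weakly convergent sequence in $L^2$ with a strongly convergent one. It follows that $S'(U)[Z]=\lim S'(U_n)[Z]=0$. Such $Z$ are dense in $\mathcal H$, by cutting off at infinity and truncating. Thus $S'(U)=0$.

We now read off the equations from (8). Varying $\eta$ gives $h=(\omega-\phi)u$, so (6) becomes (2). Varying $B$ gives $-\Delta A=(\Theta-A)u^2$, which is (3). Varying $v$ gives
$$\int\big(\nabla u\cdot\nabla v+Vuv\big)=\int f(u)v\quad(v\in X),\qquad V:=|A-\Theta|^2+1-(\omega-\phi)^2 .\tag{12}$$

### Step 5. The sign of $u$

Let $w=(\phi-\omega-1)^+-(\omega-\phi-1)^+$. Since $|\omega|<1$, this is a Lipschitz function of $\phi$ that vanishes at $\phi=0$, so $w\in D$. By (6),
$$\|\nabla w\|_2^2=\int\nabla\phi\cdot\nabla w=\int(\omega-\phi)w\,u^2\le0 .$$
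Thus $w=0$, which means $|\omega-\phi|\le1$. In particular $V\ge0$. Taking $v=\min(u,0)$ in (12) now gives $\|\nabla v\|_2^2\le0$. Hence $u\ge0$.

### Step 6. Equation (1) holds across the axis

Let $0\le\zeta\in C_c^\infty(\mathbb R^3)$ and $\chi_\varepsilon=\min(1,r/\varepsilon)$. Then $\zeta\chi_\varepsilon\in X$, and (12) gives
$$\int Vu\,\zeta\chi_\varepsilon=\int\big(f(u)\zeta-\nabla u\cdot\nabla\zeta\big)\chi_\varepsilon-\int\zeta\,\nabla u\cdot\nabla\chi_\varepsilon .$$
The set $\{r<\varepsilon\}\cap\operatorname{supp}\zeta$ has volume $O(\varepsilon^2)$, so $\|\zeta\nabla\chi_\varepsilon\|_2\le C$. The last integral is therefore bounded in absolute value by $C\|\nabla u\|_{L^2(\{r<\varepsilon\})}$, which tends to $0$ as $\varepsilon\downarrow0$. Monotone convergence on the left and dominated convergence on the right give
$$\int Vu\,\zeta=\int\big(f(u)\zeta-\nabla u\cdot\nabla\zeta\big)<\infty .$$
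So $Vu\in L^1_{\rm loc}(\mathbb R^3)$. Every test function is a difference of two nonnegative test functions, so (1) holds in distributions on $\mathbb R^3$.

### Conclusion

Properties (a), (b), (d) and (e) hold because $U\in\mathcal H_s$. Property (c) was proved in Steps 3 and 5.

Since $u\neq0$, equation (2) shows that $\phi=0$ forces $\omega=0$, and equation (3) shows that $A=0$ forces $k=0$. Conversely, if $\omega=0$, then $w=\phi$ in (6) gives $\|\nabla\phi\|_2^2+\|u\phi\|_2^2=0$, so $\phi=0$. If $k=0$, then $S'(U)[0,0,A]=0$ gives $\|\nabla A\|_2^2+\|uA\|_2^2=0$, so $A=0$. ∎

## 4. Why the weight must be dropped when $k=0$

This section is not used in the proof above. It shows that our form of (a) is a necessary correction to the statement in [4].

**Proposition.** *Assume* (F), *and let $k=0$ and $\omega\in\mathbb R$. If $(u,\phi,A)\in H^1\times D\times D^3$ solves* (1)–(3) *in distributions, with $u\ge0$ and $u\ne0$, then $\int u^2/r^2=\infty$.*

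*Proof.* Since $Au^2\in L^{6/5}$, we may test (3) with $A$ by density. This gives $\|\nabla\times A\|_2^2+\|uA\|_2^2=0$, so $uA=0$. Equation (1) becomes
$$(1-\Delta)u=j,\qquad j:=(\omega-\phi)^2u+f(u)\in L^2+L^{p/(p-1)}.$$
Hence $u$ is the convolution of $j$ with the Yukawa kernel $e^{-|x|}/(4\pi|x|)$ (see [7, §6.23]). Since $j\ge0$ and $j\ne0$, the function $u$ is bounded below by a positive constant on the unit ball. But $r^{-2}$ is not integrable on that ball. ∎
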